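# LVMB manifolds that are not homotopy equivalent to LVM manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cupit-Foutou and Zaffran found LVMB manifolds that are not biholomorphic to any LVM manifold. We show that the two classes already differ topologically. In every large dimension, doubly exponentially many integral homology types are realized by LVMB manifolds and by no LVM manifold. We determine the smallest dimension and the smallest codimension of the canonical foliation for which new homotopy types occur. We also give an explicit example of complex dimension 22.

## 1. Introduction

An *LVMB datum* consists of points $\ell_0,\dots,\ell_n\in(\mathbb C^m)^*\cong\mathbb R^{2m}$, with $m\ge1$, and a nonempty family $\mathcal E$ of $(2m+1)$-subsets of $\{0,\dots,n\}$ satisfying two conditions.

* **(sep)** The interiors of any two of the simplices $\operatorname{conv}\{\ell_i:i\in E\}$, $E\in\mathcal E$, meet.
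* **(comp)** For every $E\in\mathcal E$ and every $i$ there is $j\in E$ with $(E\setminus j)\cup i\in\mathcal E$.

The group $\mathbb C^m$ acts by $[e^{\ell_i(z)}x_i]$ on the set of $[x]\in\mathbb P^n$ whose support contains a member of $\mathcal E$. The quotient is a compact complex manifold, an *LVMB manifold* [Bo1]. If all the interiors in (sep) have a common point, one gets the *LVM manifolds* of López de Medrano, Verjovsky and Meersseman [Me].

An LVMB manifold carries a canonical foliation $\mathcal F$ of dimension $m$ and codimension $q=n-2m$. We write $D=m+q$ for its complex dimension.

### Previous results

Cupit-Foutou and Zaffran [CFZ] proved two theorems about non-LVM data satisfying a rationality condition. The foliation $\mathcal F$ is not transversely Kähler, and, under two further hypotheses, the manifold is not biholomorphic to an LVM manifold. Ishida [I] proved the first statement, and Battisti [Ba, Theorem 4.2] the second, for all non-LVM data.

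These theorems distinguish complex structures. The explicit example in [CFZ] has $m=1$ and is homeomorphic to an LVM manifold.

Tambour [T] and Panov–Ustinovsky [PU] constructed LVMB manifolds from non-polytopal simplicial spheres, but this alone does not give new topology. Kovyrshina and Panov [KP] recently showed that the non-polytopal Brückner sphere gives $(S^5\times S^7)^{\#16}\#(S^6\times S^6)^{\#15}$. By [GL], this manifold also comes from a cyclic polytope. The rigidity theorem of Fan, Ma and Wang [FMW] for spheres of arbitrary dimension assumes an isomorphism of *bigraded* cohomology rings, and the bigrading is not a diffeomorphism invariant [Bo2].

To my knowledge, it was not known whether every LVMB manifold is diffeomorphic to an LVM manifold.

### New results

**Theorem A.** For every sufficiently large $D$ there are, in complex dimension $D$:

1. at least $2^{2^{D/10}}$ 2-connected LVMB manifolds with pairwise non-isomorphic integral homology, none of which has the integral homology groups of an LVM manifold;
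2. at least $2^{2^{(2/3-o(1))D}}$ 2-connected LVMB manifolds with pairwise non-isomorphic rational cohomology rings, none of which has the rational cohomology ring of an LVM manifold.

In dimension $D$ there are at most $2^{O(D^3)}$ homeomorphism types of LVM manifolds and at most $2^{2^{O(D)}}$ of LVMB manifolds (§2). So doubly exponential growth is the correct order, and the proportion of LVMB homotopy types that contain an LVM manifold tends to zero.

Call a homotopy type *new* if it contains no LVM manifold of any parameters.

**Theorem B.**

1. If $m=1$ or $q\le3$, every LVMB manifold with these parameters is homeomorphic to an LVM manifold.
2. Fix $m\ge2$. For all large $D$, the simply connected LVMB manifolds of dimension $D$ with this $m$ realize $2^{\Omega(D^2)}$ new homotopy types.
3. Fix $q\ge4$. For all large $D$, the simply connected LVMB manifolds of dimension $D$ with this $q$ realize $2^{\Omega(D^{3/2})}$ new homotopy types.

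Part 1 follows from classical theorems. It shows that the bounds $m\ge2$ and $q\ge4$ are optimal.

**Theorem C.** There is an explicit 2-connected LVMB manifold of complex dimension 22 whose cohomology ring, over every field, differs from that of every LVM manifold.

Theorem C follows from a rigidity theorem for singly graded cohomology rings (Theorem 9).

All our examples can be chosen to satisfy the rationality condition of [CFZ], so they are Seifert fibred over complete toric varieties. None is deformation equivalent to an LVM manifold. By [I], no LVMB manifold homotopy equivalent to one of them has a transversely Kähler canonical foliation.

The strategy of outnumbering polytopes is due to Goodman–Pollack [GP] and Kalai [Ka]. Other borrowed ideas are credited where they are used.

## 2. Background

Simplicial complexes are finite, and every element of the vertex set is a face. A *missing face* is a minimal non-face, and $K_I$ is the full subcomplex on $I$. Isomorphisms of cohomology rings preserve the usual degree.

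A *fan sphere* is the underlying complex $K$ of a complete simplicial fan in $\mathbb R^q$. We write $\nu$ for its number of vertices and put $\rho=\nu-q$. After a small perturbation the fan is rational. A sphere is *polytopal* if it is the boundary complex of a simplicial polytope.

### Moment-angle complexes

The moment-angle complex
$$Z_K=\bigcup_{\sigma\in K}(D^2)^\sigma\times(S^1)^{\sigma^c}$$
is 2-connected. For a fan sphere it is a closed manifold of dimension $\nu+q$. With coefficients in $\mathbb Z$ or a field,
$$H^j(Z_K)=\bigoplus_I\widetilde H^{\,j-|I|-1}(K_I).\tag{1}$$
The product of the summands $I$ and $J$ is zero if $I\cap J\neq\emptyset$. Otherwise it is induced, up to sign, by the inclusion $K_{I\cup J}\subset K_I*K_J$. See [BP, Chapter 4, especially Theorem 4.5.8].

For a missing face $F$, the summand $\widetilde H^*(K_F)$ has rank one. We denote a generator by $[F]$. The classes of the missing edges form a basis of $H^3(Z_K)$.

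For a fan sphere,
$$2^{\rho}\le\dim H^*(Z_K;\mathbb Q)\le\min\{3^\nu,(2\nu)^{\rho}\}.\tag{2}$$
The lower bound is Ustinovskii's theorem [U], and $Z_K$ has at most $3^\nu$ cells. For the last bound, $H^*(Z_K;\mathbb Q)$ is the Koszul homology of the Cohen–Macaulay face ring of $K$ [BP]. Divide this ring by a linear system of parameters. The quotient has dimension equal to the number of facets, at most $\binom\nu\rho$. Its Koszul complex on the remaining $\rho$ variables has the same homology, and has dimension at most $2^\rho\binom\nu\rho$.

### LVMB manifolds and spheres

Given an LVMB datum, let $k$ be the number of indices lying in every member of $\mathcal E$. The complements of the members of $\mathcal E$ are the facets of a complex $K$ on the other $\nu=n+1-k$ indices. We use the following facts from [T]; see also [BM, PU, Ba].

* $K$ is a fan sphere in $\mathbb R^q$. It is polytopal if the datum is LVM.
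* The manifold $N$ is homeomorphic to $(Z_K\times T^k)/S^1$, where the circle acts diagonally and freely.

Thus $\rho=2m+1-k$ and $\nu+k\le2D+1$. In particular there are at most $2^{2^{O(D)}}$ homeomorphism types in dimension $D$.

If $k\ge1$, then $N\cong Z_K\times T^{k-1}$. If $k=0$, then $N$ is simply connected and $H_2(N)=\mathbb Z$. In all cases the natural map $Z_K\to N$ is an isomorphism on $\pi_i$ for $i\ge3$, so $Z_K$ is the 2-connected cover of $N$. Hence
$$\text{the homotopy type of }N\text{ determines the ring }H^*(Z_K).\tag{3}$$

The converse construction is also known. We recall it because it makes our examples explicit.

**Lemma 1.** Let $K$ be a fan sphere and let $k\ge0$ satisfy $\rho+k=2m+1\ge3$. Then $(K,k)$ comes from an LVMB datum with rational $\ell_i$. If $K$ is polytopal, it comes from an LVM datum.

*Proof.* By completeness we can choose rational ray generators $g_i$ with sum zero. Add $k$ vectors $g_i=0$. The space of linear relations among the $g_i$ has dimension $2m+1$. Choose a rational basis beginning with $(1,\dots,1)$, write it as the rows of a matrix, and call the columns $\hat\ell_i=(1,\ell_i)$.

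Let $\mathcal E$ consist of the complements of the facets. By Gale duality, each member of $\mathcal E$ indexes a basis of $\mathbb R^{2m+1}$, and $\sum f(g_i)\hat\ell_i=0$ for every linear form $f$. Condition (comp) holds because each ridge lies in two facets.

For facets $\sigma,\tau$, choose a separating form $f$ that is positive on $\sigma\setminus\tau$, zero on $\sigma\cap\tau$ and negative on $\tau\setminus\sigma$. Write $f(g_i)=\alpha_i-\beta_i$, where $\alpha,\beta\ge0$ have supports exactly $\tau^c,\sigma^c$. Then $\sum\alpha_i\hat\ell_i=\sum\beta_i\hat\ell_i$, which gives (sep).

If $K$ is polytopal, use the normal fan of a simple polytope $\{f:f(g_i)+b_i\ge0\}$, with $b_i=1$ for the added indices. Its vertex $f_\sigma$ gives
$$\sum b_i\hat\ell_i=\sum_{i\notin\sigma}(f_\sigma(g_i)+b_i)\hat\ell_i,$$
with positive coefficients on the right. So all the interiors have a common point. ∎

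For $\rho\ge2$, let $N(K)$ be a manifold obtained in this way with $k\in\{0,1\}$. It is simply connected, with
$$m=\lfloor\rho/2\rfloor,\qquad D=\lfloor(\nu+q)/2\rfloor.$$
If $\rho$ is even, then $N(K)\cong Z_K$ is 2-connected.

### The number of polytopes

By the method of Goodman–Pollack and Alon [GP, A], the number of polytopal spheres with at most $\nu$ vertices is
$$2^{O(\nu^3)}\ \text{ in total},\qquad 2^{O(r^2\nu\log\nu)}\ \text{ among those with }\min(q,\rho)\le r.\tag{4}$$
Indeed, the combinatorial type is determined by the signs of the maximal minors of the homogenized vertex matrix, which has $q+1$ rows. It is also determined by those of the Gale transform, which has $\rho-1$ rows. By the Milnor–Thom–Warren bound, $M$ polynomials of degree at most $\delta$ in $w$ real variables have at most $(C\delta M)^w$ sign patterns, with $C$ absolute. Take $\delta\le r+1$, $w\le(r+1)\nu$ and $M\le\min(2^\nu,\nu^{r+1})$.

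It follows that LVM manifolds of dimension $D$ have at most $2^{O(D^3)}$ homeomorphism types.

## 3. Tools

### What the cohomology ring remembers

**Lemma 2.** Let $F_1,\dots,F_j$ be pairwise disjoint missing faces with union $I$. Then $[F_1]\cdots[F_j]\ne0$ if and only if $I$ contains no other missing face.

*Proof.* The product is the restriction to $K_I$ of the top class of the sphere $\partial F_1*\dots*\partial F_j$. If there is no other missing face, $K_I$ is this sphere. Otherwise it is a proper subcomplex, and the top class restricts to zero. ∎

Bruns and Gubeladze used conjugacy of maximal tori in isomorphism problems for monomial algebras [BG]. We apply the same idea to cohomology rings.

**Lemma 3.** Let $A$ be a finite-dimensional graded algebra over an algebraically closed field $\mathbb F$. There is a linearly independent set $\Lambda$ of lines in $A$ with the following property. Whenever $H^*(Z_K;\mathbb F)\cong A$, some isomorphism sends $\mathbb F[F]$ to a member of $\Lambda$ for every missing face $F$.

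*Proof.* Fix a maximal torus $T$ in the linear algebraic group of graded automorphisms of $A$. Let $\Lambda$ be the set of its one-dimensional weight spaces.

Let $V$ be the vertex set of $K$. The torus $(\mathbb F^*)^V$ acts on $H^*(Z_K)$ by graded ring automorphisms, with $(t_v)$ multiplying the summand $I$ of (1) by $\prod_{v\in I}t_v$. Every torus in $\operatorname{Aut}(A)$ is conjugate into $T$. So we can choose the isomorphism so that $(\mathbb F^*)^V$ acts through $T$.

Each summand of (1) is then a sum of weight spaces of $T$. A one-dimensional summand is therefore a member of $\Lambda$. ∎

**Corollary 4.** Take coefficients in an algebraically closed field.

(a) If $H^*(Z_K)\cong H^*(Z_L)$, some isomorphism matches the classes of the missing edges of $K$ bijectively, up to scalars, with those of $L$.

(b) Suppose complexes $K_\omega$ have common missing faces $F_1,\dots,F_r$, and $\omega$ is determined by which products of the $[F_i]$ vanish. Then $H^*(Z_{K_\omega})\cong A$ for at most $(\dim A)^r$ values of $\omega$. If the $F_i$ are edges, the bound improves to $(\dim A^3)^r$, where $A^3$ is the degree 3 part.

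*Proof.* (a) The lines of the missing edges span $A^3$, and $\Lambda$ is independent. So for both complexes these lines are exactly the members of $\Lambda$ contained in $A^3$.

(b) For each such $\omega$, choose an isomorphism as in Lemma 3 and record the images of the $r$ lines. This element of $\Lambda^r$ determines which products vanish, and hence determines $\omega$. For edges, the lines lie in $A^3$. ∎

### Constructing fans

Vectors indexed by the vertices of $K$ define a complete simplicial fan with complex $K$ exactly when every point has a unique expression as a nonnegative combination of them supported on a face.

The *wedge* of $K$ at a vertex $v$ replaces $v$ by two vertices $v',v''$, and replaces $v$ by both of them in each missing face containing it. The wedge of a fan sphere is a fan sphere: use the generators $(g_u,0)$ for $u\ne v$, and $(g_v,\pm1)$ for $v',v''$. It raises $q$ by one and preserves $\rho$. It is classical that it also preserves polytopality.

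**Lemma 5.** Let $\Sigma$ be a complete simplicial fan in $\mathbb R^q$. Let $H$ be a union of maximal cones with $\emptyset\ne H\ne\mathbb R^q$. Suppose a vector $\xi$ satisfies
$$H+t\xi\subset\operatorname{int}H\quad\text{for all }t>0.$$
Keep the maximal cones not contained in $H$, together with their faces. Add the cones $\tau+\mathbb R_{\ge0}\xi$ for all $\tau\in\Sigma$ with $\tau\subset\partial H$. The result is a complete simplicial fan.

*Proof.* The kept cones have union $\mathbb R^q\setminus\operatorname{int}H$, and $\partial H$ is a union of kept cones.

Since $0\in H$, we have $\xi\in\operatorname{int}H$. Also $-\xi\notin H$, since otherwise $0\in\operatorname{int}H$ and $H=\mathbb R^q$. So for every $x$, the point $x+t\xi$ lies in $H$ for $t\gg0$ and outside $H$ for $t\ll0$.

By the hypothesis, each line parallel to $\xi$ therefore meets $H$ in a closed half-line, and only its endpoint lies in $\partial H$. Hence each point of $\operatorname{int}H$ is uniquely $z+t\xi$ with $z\in\partial H$ and $t>0$. This gives the required unique expressions. ∎

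The next construction is related to the spheres of Bier and Murai [Mu]. What we need from it is a fan with $\rho$ under control.

Fix integers $c_1,\dots,c_s\ge2$ and disjoint blocks $B_v=\{(v,1),\dots,(v,c_v)\}$. For an integer vector $a$ with $0\le a_v<c_v$, put
$$F(a)=\{(v,i):i\le a_v\}.$$
Thus $F(a)\subset F(b)$ if and only if $a\le b$ coordinatewise.

**Lemma 6.** Let $\mathcal A$ be a nonempty set of such vectors, each with coordinate sum at least 2. Let $\Delta$ be the complex of subsets of $\bigsqcup B_v$ that contain no block and no $F(a)$ with $a\in\mathcal A$. For every $j\ge0$, $\Delta$ is a full subcomplex of a fan sphere with
$$\rho=s+1,\qquad q=j+\sum_v(c_v-1).$$

*Proof.* In $\mathbb R^{c_v}/\mathbb R(1,\dots,1)$ take the fan of projective space, with rays indexed by $B_v$. The maximal cone omitting $(v,i)$ is $\sigma_{v,i}=\{x:x_i=\min_lx_l\}$. Let $\Sigma$ be the product of these fans. Its maximal cones are $\sigma_{\mathbf i}=\prod_v\sigma_{v,i_v}$.

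Put $W_{v,b}=\bigcup_{i>b}\sigma_{v,i}$. This is the whole space if $b=0$. For $0<b<c_v$ it is given by
$$\min_{i>b}x_i\le\min_{i\le b}x_i.$$
Adding a positive multiple of $\xi_v=(-1,-2,\dots,-c_v)$ makes this inequality strict. The set
$$H=\bigcup_{a\in\mathcal A}\prod_vW_{v,a_v}$$
is nonempty and does not contain $\sigma_{(1,\dots,1)}$. So Lemma 5 applies with $\xi=(\xi_v)$.

We claim that the old faces that are kept are exactly those of $\Delta$. Note that $\sigma_{\mathbf i}\subset H$ if and only if some $a\in\mathcal A$ satisfies $i_v>a_v$ for all $v$. So if an old face contains some $F(a)$, every maximal cone containing it lies in $H$, and the face is removed.

Conversely, let $\tau\in\Delta$ and let $i_v$ be the least index with $(v,i_v)\notin\tau$. Then $\tau$ is a face of $\sigma_{\mathbf i}$. If $i_v>a_v$ for all $v$, then $F(a)\subset\tau$, so $a\notin\mathcal A$. Hence $\sigma_{\mathbf i}\not\subset H$, and $\tau$ is kept.

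All old vertices survive and one vertex is added, which proves the case $j=0$. For $j>0$, take $j$ wedges at vertices outside $\Delta$. ∎

## 4. Proof of Theorem A

Bosio and Meersseman [BM] used full subcomplexes to put torsion into the homology of LVM manifolds. Newman [N] showed that complexes with few vertices can have doubly exponentially large prescribed torsion. We give a short independent proof of the version we need.

**Lemma 7.** There is $c>0$ such that, for every $d\ge1$ and every prime $p\le2^{c2^d}$, some complex with at most $6d+3$ vertices has $p$-torsion in its homology.

*Proof.* Write $p=\sum_{i=0}^l\epsilon_i2^i$ in binary. The presentation
$$\langle a_0,\dots,a_l\mid a_{i+1}=a_i^2\ (i<l),\ \ a_0^{\epsilon_0}\cdots a_l^{\epsilon_l}=1\rangle$$
of $\mathbb Z/p$ has total length $O(\log p)$. So its presentation complex has a triangulation with $O(\log p)$ simplices. Let $Y$ be the barycentric subdivision, properly coloured with colours $0,1,2$. Then $H^2(Y;\mathbb Z)$ has $p$-torsion. If $c$ is small enough, each colour class has at most $2^d$ vertices.

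Let $\gamma$ be a Hamiltonian path in the edge graph of $[0,1]^d$. Identify each colour class with a set of vertices of $\gamma$. Let $\Delta^2$ be a triangle, with barycentric coordinates $\lambda_0,\lambda_1,\lambda_2$. Define $Q\subset\Delta^2\times\gamma^3$ as the set of $(\lambda,x_0,x_1,x_2)$ such that:

* $x_i$ is a vertex of $Y$ of colour $i$ whenever $\lambda_i>0$;
* these vertices span a face of $Y$.

For a vertex $v$ of colour $i$, the set $U_v=\{\lambda_i>0,\ x_i=v\}$ is open in $Q$. These sets cover $Q$, and $\bigcap_{v\in\sigma}U_v$ is nonempty exactly when $\sigma\in Y$. In that case, shrink to zero the $\lambda_i$ whose colours do not occur in $\sigma$. This deformation retracts the intersection onto the product of an open simplex and copies of $\gamma$, which is contractible. By the nerve theorem, $Q\simeq Y$.

Now $Q$ is a union of proper faces of the simple polytope $P=\Delta^2\times[0,1]^{3d}$, which has $6d+3$ facets. The duals of the faces not contained in $Q$ form a simplicial complex $\Gamma$ with at most $6d+3$ vertices. In the common barycentric subdivision of $\partial P$ and its dual, $Q$ and $\Gamma$ are complementary full subcomplexes. So $\Gamma\simeq\partial P\setminus Q$, and Alexander duality gives $\widetilde H_{3d-2}(\Gamma)\cong H^2(Q)$. ∎

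*Proof of Theorem A.* Let $s$ be the largest odd integer with $(3s+1)/2\le D$, so $s=2D/3-O(1)$. Let $\Gamma$ be any complex on $\{1,\dots,s\}$ other than the full simplex.

Apply Lemma 6 with all $c_v=2$, with $\mathcal A$ the set of indicator vectors of the missing faces of $\Gamma$, and with $j=D-(3s+1)/2$. We get a fan sphere $K_\Gamma$ with $\rho=s+1$ even. So $N(K_\Gamma)\cong Z_{K_\Gamma}$ is a 2-connected LVMB manifold of dimension $D$. The full subcomplex of $K_\Gamma$ on the vertices $(v,1)$ is $\Gamma$.

**Part 1.** Put $d=\lfloor(s-3)/6\rfloor=D/9-O(1)$. Pad the complexes of Lemma 7 with isolated vertices. By (1), every prime $p\le2^{c2^d}$ occurs as a torsion prime of some $N(K_\Gamma)$. For large $d$ there are at least $2^{c2^{d-1}}$ such primes.

A single $Z_K$ has only $2^{O(\nu)}$ torsion primes. Indeed, the order of the torsion subgroup of $\widetilde H^i(K_I)$ divides a nonzero minor of a coboundary matrix. That minor has absolute value at most $(2^\nu)!$, so it has at most $\nu2^\nu$ prime factors. There are $2^{O(\nu)}$ pairs $(i,I)$.

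Hence the manifolds $N(K_\Gamma)$ have at least $2^{c2^{d-1}-O(D)}$ different integral homologies. An LVM manifold with one of these homologies has dimension $D$, so at most $2^{O(D^3)}$ of them occur for LVM manifolds. For large $D$, more than $2^{2^{D/10}}$ remain.

**Part 2.** Let $\Gamma$ consist of all sets of size less than $\lfloor s/2\rfloor$ and an arbitrary family of sets of size $\lfloor s/2\rfloor$. The blocks $B_v$ are missing edges of $K_\Gamma$, and by Lemma 2,
$$\prod_{v\in\sigma}[B_v]\ne0\iff\sigma\in\Gamma.$$
By Corollary 4(b) and (2), each complex cohomology ring occurs for at most $(3^\nu)^s=2^{O(D^2)}$ choices of $\Gamma$. There are $2^{\binom s{\lfloor s/2\rfloor}}$ choices, and $\binom s{\lfloor s/2\rfloor}=2^{(2/3-o(1))D}$.

Discard the at most $2^{O(D^3)}$ rings of LVM manifolds. Rings that are non-isomorphic over $\mathbb C$ are non-isomorphic over $\mathbb Q$, so the claim follows. ∎

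## 5. Proof of Theorem B

Coefficients in this section are complex. Implied constants may depend on the fixed parameter.

### Part 1: small parameters

If $q=0$, the datum is LVM. If $1\le q\le3$, then $K$ is a sphere of dimension at most 2, so it is polytopal by Steinitz's theorem. If $m=1$, then $K$ is a $(q-1)$-sphere with at most $q+3$ vertices, so it is polytopal by Mani's theorem [Ma]. Lemma 1 gives an LVM manifold with the same pair $(K,k)$, and hence with the same homeomorphism type. ∎

### Part 2: fixed $m\ge2$

Write $D=8h+3m-4+j_0$ with $0\le j_0<8$. In Lemma 6 take
$$s=2m,\qquad c_1=\dots=c_4=2h+1,\qquad c_v=2\ \ (v>4),$$
and use $j_0$ wedges. For $1\le i,j\le h$ define the following vectors, whose remaining coordinates are zero:
$$\alpha_i=(2i,\,2h+2-2i,\,0,\,0),\qquad\beta_j=(0,\,0,\,2j,\,2h+2-2j),$$
$$\gamma_{ij}=\alpha_i+\beta_j-(1,0,1,0).$$
For $\omega\subset\{1,\dots,h\}^2$, let $\mathcal A$ consist of all $\alpha_i$, all $\beta_j$, and the $\gamma_{ij}$ with $(i,j)\in\omega$. The resulting sphere $K_\omega$ has $\rho=2m+1$ and $q=8h+2m-4+j_0$. So $N(K_\omega)$ has parameter $m$ and dimension $D$.

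The $\alpha_i$ and $\beta_j$ are minimal in $\mathcal A$. Hence $F(\alpha_i)$ and $F(\beta_j)$ are missing faces. They are disjoint, with union $F(\alpha_i+\beta_j)$.

The inequality $\gamma_{i'j'}\le\alpha_i+\beta_j$ forces $2i'-1\le2i$ and $i'\ge i$, so $i'=i$. Likewise $j'=j$. Thus the members of $\mathcal A$ below $\alpha_i+\beta_j$ are $\alpha_i$, $\beta_j$ and, when $(i,j)\in\omega$, the vector $\gamma_{ij}$. The set $F(\gamma_{ij})$ contains neither $F(\alpha_i)$ nor $F(\beta_j)$. By Lemma 2,
$$[F(\alpha_i)]\,[F(\beta_j)]=0\iff(i,j)\in\omega.$$

By (2), $\dim H^*(Z_{K_\omega})\le(4D+2)^{2m+1}$. Corollary 4(b), with $r=2h$, shows that the $K_\omega$ give at least $2^{h^2-O(D\log D)}$ different rings.

Suppose one of these rings is $H^*(Z_L)$ with $L$ polytopal. Comparing top degrees gives $\nu(L)\le2D+1$. The lower bound in (2) gives $\rho(L)=O(\log D)$. By (4) there are only $2^{O(D\log^3D)}$ such $L$.

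So $2^{\Omega(D^2)}$ of the rings come from no polytopal sphere. By (3), the corresponding manifolds have distinct new homotopy types. ∎

### Part 3: fixed $q\ge4$

We cut holes in a join of two polygons and cone them off. This adapts a construction of Nevo, Santos and Wilson [NSW]. Put
$$h=\lfloor\sqrt D/2\rfloor,\qquad w=D-\lfloor(h^2+3q-4)/2\rfloor.$$
For large $D$ we have $h^2\le D/4$ and $3D/4\le w\le D$.

**The spheres.** Take the complete plane fan with rays $x_i=(1,i)$ for $0\le i\le w$ and $x_\infty=(-1,-1)$. Multiply it by a second copy, with rays $y_j,y_\infty$.

For $0\le a,b<h$ and $1\le i,j\le h$, put
$$R_{ab}(i,j)=\operatorname{cone}(x_{ah},x_{ah+i})\times\operatorname{cone}(y_{bh},y_{bh+j}).$$
Choose subsets $\omega_{ab}\subset\{1,\dots,h-1\}$, and set
$$H_{ab}=R_{ab}(1,1)\cup\bigcup_{i\in\omega_{ab}}R_{ab}(i+1,\,h-i+1).$$
Choose $\xi_{ab}$ in the interior of $R_{ab}(1,1)$. Then $H_{ab}$ is a union of convex cones, each containing $\xi_{ab}$ in its interior. So it satisfies the hypothesis of Lemma 5.

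Different $H_{ab}$ share no maximal cone, so we can apply Lemma 5 to each in turn. All cones containing $x_\infty$ or $y_\infty$ are kept, so all old rays survive. Finally, multiply by $q-4$ copies of the complete fan in $\mathbb R$.

The resulting sphere $K_\omega$ has $\nu=2(w+2)+h^2+2(q-4)$ vertices. So $N(K_\omega)$ has parameter $q$ and dimension $D$.

**The rings are numerous.** Let $1\le i\le h-1$. The edge $\{x_{ah+i},y_{bh+h-i}\}$ is removed exactly when the four maximal cones around it in $\mathbb R^4$ lie in $H_{ab}$. This holds if $i\in\omega_{ab}$. Conversely, the one of these four cones with the largest indices lies in $R_{ab}(i'+1,h-i'+1)$ only if $i\le i'$ and $h-i\le h-i'$, that is, only if $i'=i$. So by Lemma 2,
$$[\{x_{ah+i},x_\infty\}]\cdot[\{y_{bh+h-i},y_\infty\}]=0\iff i\in\omega_{ab}.$$
Fewer than $2h^2$ missing edges are involved, and $b_3(Z_{K_\omega})\le\nu^2$. By Corollary 4(b), the number of different rings is at least
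$$2^{h^2(h-1)-O(D\log D)}=2^{\Omega(D^{3/2})}.$$

**Few of the rings come from polytopes.** Let $e$ and $t$ be the numbers of edges and of 3-cycles in the graph of $K_\omega$. All edges $x_iy_j$ with $i>h^2$ survive, so $e=\Omega(D^2)$.

Also $t=O(D^2)$. There are $O(D^2)$ 3-cycles that contain an edge of one of the two polygons or one of the last $2(q-4)$ vertices. The $\xi_{ab}$ are pairwise non-adjacent, so every other 3-cycle has the form $\xi_{ab}x_iy_j$. There are at most $h^2(h+1)^2$ of these.

For any complex with $\nu$ vertices, $e$ edges and $t$ 3-cycles, (1) gives
$$b_3=\binom\nu2-e,\qquad b_4=2\binom\nu3-(\nu-2)e+t.\tag{5}$$
The second formula holds because a triple spanning $0,1,2,3$ edges contributes $2,1,0,0$ respectively.

Suppose $H^*(Z_L)\cong H^*(Z_{K_\omega})$ with $L$ polytopal. Comparing top degrees gives $\delta:=q(L)-q=\nu-\nu(L)$. If $\delta>2$, let $L'$ be the join of $L$ with a full simplex on $\delta$ vertices. Then $Z_{L'}\simeq Z_L$, and $L'$ has $\nu$ vertices. By (5), $L'$ has the same $e$ and $t$ as $K_\omega$.

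Each edge of $L'$ forms a 3-cycle with at least $\delta-2$ of the added vertices. Hence $3t\ge e(\delta-2)$, and so $\delta=O(1)$.

Thus $q(L)$ is bounded, and by (4) there are only $2^{O(D\log D)}$ such $L$. We conclude by (3), as in Part 2. ∎

## 6. A rigidity theorem and an explicit example

Let $K$ be a fan sphere in $\mathbb R^q$ with vertex set $V$, where $|V|=r$. Define a complex $K^+$ on the $4r$ vertices $v_1,v_2,v_3,v_4$ ($v\in V$) by listing its missing faces:

* the edges $x_v=\{v_1,v_3\}$, $y_v=\{v_1,v_4\}$ and $z_v=\{v_2,v_4\}$, for each $v\in V$;
* the sets $\{v_{i(v)}:v\in F\}$, for each missing face $F$ of $K$ and each map $i:F\to\{2,3\}$.

To obtain $K^+$ from $K$, do the following at each vertex $v$. Take the wedge at $v$, calling the new vertices $v_1,v_4$. Then turn the edge $v_1v_4$ into the path $v_1v_2v_3v_4$ by two stellar subdivisions.

So $K^+$ is a fan sphere in $\mathbb R^{q+r}$, and it is polytopal if $K$ is. Conversely, the link of the face $\{v_1:v\in V\}$ is isomorphic to $K$, and links in polytopal spheres are polytopal. Hence
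$$K^+\text{ is polytopal}\iff K\text{ is polytopal}.\tag{6}$$

**Lemma 8.** If $L\subsetneq L'$ have the same vertex set, then $Z_L$ and $Z_{L'}$ have different Betti numbers over every field.

*Proof.* Let $F\in L'\setminus L$ have minimal size $f$. In degree $2f-1$, the summand $I$ of (1) is $\widetilde H^{2f-2-|I|}$.

If $|I|<f$, then $L_I=L'_I$. If $|I|\ge f$, the cohomological degree is at most $f-2$. Since $L_I$ contains the $(f-2)$-skeleton of $L'_I$, restriction from $L'_I$ to $L_I$ is injective in that degree. For $I=F$, the summand is zero for $L'$ and nonzero for $L$. Hence $b_{2f-1}(Z_L)>b_{2f-1}(Z_{L'})$. ∎

**Theorem 9.** Let $K$ be a fan sphere with no missing edge, and let $L$ be any simplicial sphere. If $H^*(Z_L;\mathbb F)\cong H^*(Z_{K^+};\mathbb F)$ as graded $\mathbb F$-algebras for some field $\mathbb F$, then $L\cong K^+$.

*Proof.* We may assume that $\mathbb F$ is algebraically closed. The missing edges of $K^+$ are the $x_v,y_v,z_v$. By Corollary 4(a), we can identify the two rings so that their classes are, up to scalars, those of the missing edges of $L$. We give the missing edges of $L$ the same names.

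Lemma 2, applied in $K^+$, gives two facts. First, any two of $[x_v],[y_v],[z_v]$ have product zero. Second, for $S\subset V$ and any choice of $w_v\in\{x_v,y_v,z_v\}$,
$$\prod_{v\in S}[w_v]\ne0\iff\{v\in S:w_v\ne y_v\}\in K.\tag{7}$$
Also $b_4=2r$, with one class for each of the triples $\{v_1,v_3,v_4\}$ and $\{v_1,v_2,v_4\}$.

**Step 1: the missing edges of $L$.** Let $G_v$ be the graph formed by the three missing edges $x_v,y_v,z_v$ of $L$. Since $K$ has no missing edge, (7) shows that edges of different $G_v$ have nonzero product. So the $G_v$ are vertex-disjoint.

Each $G_v$ is connected. Otherwise, two edges in different components would be the only missing faces in their union, and their product would be nonzero. So $G_v$ is a path, a triangle or a star.

By (1), $H^4(Z_L)=\bigoplus_vE_v$, where $E_v$ is the sum of the summands indexed by triples of vertices of $G_v$. Its dimension is 2 for a path or a triangle, and 3 for a star. Since $b_4=2r$, no star occurs, and $\dim E_v=2$ for all $v$.

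Call $w\in\{x_v,z_v\}$ *good* if it meets $y_v$ in $L$. In that case let $c(w)$ be its vertex outside $y_v$. Each $G_v$ has a good edge, because it is connected.

**Step 2: the larger missing faces.** Let $F$ be a missing face of $K$, and choose a good edge $w_v$ for each $v\in F$. We claim that $C=\{c(w_v):v\in F\}$ is a missing face of $L$.

By (7) and Lemma 2, $\bigcup_{v\in F}w_v$ contains another missing face $M$. It has at most one vertex in each $w_v$. Suppose that $c(w_u)\notin M$ for some $u\in F$. Then $M$ lies in $y_u\cup\bigcup_{v\in F\setminus u}w_v$ and is none of these edges. So
$$[y_u]\prod_{v\in F\setminus u}[w_v]=0.$$
This contradicts (7), because $F\setminus u\in K$. Hence $M=C$.

**Step 3: each $G_v$ is a path with middle edge $y_v$.** Fix $v$. A sphere is not a cone, so $v$ lies in a missing face $F$ of $K$. Choose a good edge $w_u$ for $u\in F\setminus v$, put $w_u=y_u$ for $u\notin F$, and set
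$$\pi=\prod_{u\ne v}[w_u].$$
By (7), $\pi[y_v]\ne0$.

First work in $K^+$. The generators of $\widetilde H^0$ for the triples $\{v_1,v_3,v_4\}$ and $\{v_1,v_2,v_4\}$ both restrict to generators for $\{v_1,v_4\}$. By naturality of the join, their products with $\pi$ restrict to nonzero multiples of $\pi[y_v]$, and so are nonzero. These two products lie in different summands of (1). Hence multiplication by $\pi$ has rank at least 2 on $H^4$.

Now work in $L$. For $u\ne v$, the graph $G_u$ has at most four vertices, so each of its triples meets $w_u$. Thus $\pi E_u=0$. It follows that multiplication by $\pi$ is injective on $E_v$.

Suppose $G_v$ is a triangle, or a path with $y_v$ as an end edge. In both cases $x_v$ and $z_v$ share a vertex $c$, and $c=c(w)$ for a good edge $w$. The vertex $c$ is isolated in $L_{x_v\cup z_v}$, so its indicator cochain defines a nonzero class $\eta\in E_v$.

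Each $[w_u]$ is represented, up to a scalar, by the indicator cochain of either vertex of $w_u$. For $u\in F\setminus v$, use the vertex $c(w_u)$. Then $\pi\eta$ is represented by a cochain supported on faces containing
$$\{c\}\cup\{c(w_u):u\in F\setminus v\}.$$
By Step 2 there are no such faces. So $\pi\eta=0$, contradicting injectivity.

**Step 4: conclusion.** By Step 3 we can label the vertices of each $G_v$ so that $x_v=\{v_1,v_3\}$, $y_v=\{v_1,v_4\}$ and $z_v=\{v_2,v_4\}$. Both $x_v$ and $z_v$ are good, with $c(x_v)=v_3$ and $c(z_v)=v_2$. By Step 2, every missing face of $K^+$ is a missing face of $L$.

So $L\subset L'$, where $L'$ is the join of $K^+$ with the full simplex on the unlabelled vertices of $L$. Since $Z_{L'}\simeq Z_{K^+}$, Lemma 8 gives $L=L'$. A sphere is not a cone, so there are no unlabelled vertices, and $L=K^+$. ∎

*Proof of Theorem C.* Let $K$ be the Brückner sphere. It is a non-polytopal 3-sphere with 8 vertices and no missing edge [GS], and it is a fan sphere (see [KP]).

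Then $K^+$ has $\nu=32$, $q=12$ and $\rho=20$. So $N=N(K^+)\cong Z_{K^+}$ is a 2-connected LVMB manifold with $m=10$ and $D=22$.

Suppose an LVM manifold $N'$, with associated pair $(L,k)$, has the same cohomology ring as $N$ over some field. Then $b_1(N')=b_2(N')=0$, which forces $k=1$ and $N'\cong Z_L$. By Theorem 9, $K^+\cong L$ is polytopal. This contradicts (6). ∎

**Remaining questions.** By Theorems B and C, the least dimension of an LVMB manifold of new homotopy type lies between 6 and 22. We do not determine it. We also do not know whether rational Betti numbers alone can separate the two classes.
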